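\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\erdos}{{Erd\H os}}

\title{Monochromatic Infinite Sumsets\\ from the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leader and Russell proved that every finite colouring of the rational vector
space of dimension $\beth_\omega$ admits an infinite set $X$ with $X+X$
monochromatic. For $k$ colours, their argument rests on the \erdos-Rado theorem
for $2k$-element sets. We give a short, self-contained proof in which the only
combinatorial tool is the pigeonhole principle.
\end{abstract}

\section{Introduction}

Given a finite colouring of the natural numbers, Ramsey's theorem supplies an
infinite set $X$ for which the sums $x+y$, with $x$ and $y$ distinct members of
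$X$, all receive one colour. The doubles $2x$ are another matter: Hindman
\cite{h} found a 3-colouring under which the full sumset
$X+X=\{x+y:x,y\in X\}$ of an infinite set is never monochromatic. The case of two
colours is Owings' problem \cite{owings}, which has been answered positively in a
recent preprint \cite{huang}.

Does more room help? For rational vector spaces of dimension below
$\aleph_\omega$ there is still a finite colouring with no infinite monochromatic
sumset, by a theorem of Hindman, Leader and Strauss \cite{hls}. However, Leader
and Russell \cite{lr} showed that in dimension $\beth_\omega$ there is no such
colouring. Given $k$ colours, they apply the \erdos-Rado theorem \cite{er} to the
$2k$-element subsets of a well-ordered basis. This makes the colour of each
relevant vector depend only on its list of non-zero coefficients. Among $k+1$
well-chosen lists two must share a colour, and from these two they build $X$. The
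approach was found independently by Komj\'ath, as reported in \cite{six}. The
shortest version that we know is \cite[Lemma 2.1]{six}, which needs a homogeneous
set of order-type only $\omega+k-1$, but still relies on the \erdos-Rado theorem
to provide it.

The purpose of this note is to show that no homogeneous set is needed. We take
$k$ sequences of basis vectors, and ask only that, within each sequence, the
double of a term should affect the colour in a fixed way, and the sum of two
distinct terms in a way that depends on the earlier one alone. This much follows
at once from the pigeonhole principle, and a greedy choice of $k$ integers then
finishes the proof. So the \erdos-Rado theorem, with the induction on the
exponent and the transfinite construction that lie behind it, drops out
altogether. We use no partition theorem, not even Ramsey's, and no ordering of
the basis, and each of our recursions has length at most $\omega$.

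Several ideas are borrowed. The shape of the set $X$, and the comparison of $k+1$
kinds of vector, come from \cite{lr}. Colours that depend only on the earlier
term of each pair arise in the consistency results for the reals of Komj\'ath,
Leader, Russell, Shelah, Soukup and Vidny\'anszky \cite{six} and of Zhang
\cite{zhang}. They reach that position in forcing extensions and finish with
Ramsey's theorem; our last step is a greedy form of theirs. Our
Lemma~\ref{sequence} is the opening move of the usual proof of Ramsey's theorem,
and working downwards through sets of rapidly increasing sizes is a standard
device of the partition calculus (see e.g.~\cite{ehr}). What we add is the
observation that these last two elementary steps already give all the uniformity
that is required.

We work in ZFC. As usual $\omega=\{0,1,2,\ldots\}$, $\beth_0=\aleph_0$,
$\beth_{n+1}=2^{\beth_n}$ and $\beth_\omega=\sup_n\beth_n$.

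\section{Main Result}

Let $V$ be the rational vector space of dimension $\beth_\omega$. The proof falls
into two stages. In the first we choose $k$ sequences of basis vectors, called
\emph{stretches} as in \cite{lr}, and in the second we assemble $X$ from them.
Each stretch comes from the following lemma.

\begin{lemma}\label{sequence}
Let $c$ be a finite colouring of $V$, let $n<\omega$, and let $U,B\subset V$
satisfy $|U|\leqslant\beth_n$ and $|B|>\beth_{n+1}$. Then there are distinct
$e_0,e_1,e_2,\ldots\in B$ such that, for every $u\in U$,
$$c(u+e_i+e_j)=
\begin{cases}
c(u+2e_0)&\text{if }i=j,\\
c(u+e_i+e_{i+1})&\text{if }i<j.
\end{cases}$$
\end{lemma}

\begin{proof}
Define the \emph{type} of $v\in V$ to be the function $u\mapsto c(u+v)$ on $U$.
There are at most $\beth_{n+1}$ types. Call a set \emph{large} if it has more
than $\beth_{n+1}$ elements, so that a large set split into at most $\beth_{n+1}$
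pieces has a large piece.

Choose a large $A_0\subset B$ such that the vectors $2e$, for $e\in A_0$, all
have the same type. Given $A_i$, pick any $e_i\in A_i$, and choose a large
$A_{i+1}\subset A_i\setminus\{e_i\}$ such that the vectors $e_i+e$, for
$e\in A_{i+1}$, all have the same type. Every $e_j$ lies in $A_0$, and lies in
$A_{i+1}$ whenever $i<j$, so this sequence is as required.
\end{proof}

We can now prove the theorem of Leader and Russell.

\begin{theorem}\label{main}
For every positive integer $k$ and every $k$-colouring $c$ of $V$, some infinite
$X\subset V$ has $X+X$ monochromatic.
\end{theorem}

\begin{proof}
Take disjoint subsets $B_1,\ldots,B_k$ of a basis of $V$, with
$|B_r|=\beth_{2r}$. For $r=k,k-1,\ldots,1$ in turn, choose the $r$th stretch
$e^r_0,e^r_1,\ldots\in B_r$ by Lemma~\ref{sequence}, taking $U$ to be the span of
$B_1,\ldots,B_{r-1}$ and the stretches already chosen. The lemma applies because
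those stretches are countable, so that $|U|\leqslant\beth_{2r-2}$. This $U$
contains the span of all the stretches other than the $r$th. Hence:
\begin{itemize}
\item[$(*)$] If a vector in the span of the stretches has component
$e^r_i+e^r_j$ on the $r$th stretch, then its colour is unchanged when we replace
that component by $2e^r_0$ (if $i=j$) or by $e^r_i+e^r_{i+1}$ (if $i<j$).
\end{itemize}

For each set $S=\{s_1<\cdots<s_a\}\subset\omega$ with $0\leqslant a\leqslant k$,
put
$$v(S)=\sum_{r=1}^{a}\bigl(e^r_{s_r}+e^r_{s_r+1}\bigr)+\sum_{r=a+1}^{k}2e^r_0,$$
and give $S$ the colour of $v(S)$. We claim that, for some $S$, there are
non-empty sets $T$ with $\min T$ arbitrarily large such that $S\cup T$ has size
at most $k$ and the same colour as $S$. If not, then each $S$ has a bound $N(S)$,
greater than all its elements, such that no such $T$ has $\min T\geqslant N(S)$.
Put $S_0=\emptyset$ and $S_{a+1}=S_a\cup\{N(S_a)\}$ for $a<k$. For $a<b$ we have
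$\min(S_b\setminus S_a)=N(S_a)$, so $S_0,\ldots,S_k$ have $k+1$ different
colours, which is impossible.

Fix $S=\{s_1<\cdots<s_a\}$ as in the claim, and choose corresponding sets
$T_0,T_1,\ldots$, each lying wholly above $S$ and above its predecessors. Passing
to a subsequence, we may assume that the sets $S\cup T_n$ all have the same size
$b$, where $a<b\leqslant k$. Write $T_n=\{t(n,a+1)<\cdots<t(n,b)\}$, and let
$$x_n=\frac12v(S)+\sum_{r=a+1}^{b}\bigl(e^r_{t(n,r)}-e^r_0\bigr).$$
These vectors differ on the $b$th stretch, so $X=\{x_n:n<\omega\}$ is infinite.
For $m\leqslant n$ we have
$$x_m+x_n=\sum_{r=1}^{a}\bigl(e^r_{s_r}+e^r_{s_r+1}\bigr)
+\sum_{r=a+1}^{b}\bigl(e^r_{t(m,r)}+e^r_{t(n,r)}\bigr)+\sum_{r=b+1}^{k}2e^r_0.$$
Apply $(*)$ to the terms of the middle sum, one at a time. If $m=n$ we arrive at
$v(S)$. If $m<n$ then $t(m,r)<t(n,r)$ for each $r$, and we arrive at
$v(S\cup T_m)$. In both cases $x_m+x_n$ has the colour of $S$.
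\end{proof}

\section{Extensions}

How much of the vector space structure did we use? We needed $\beth_{2k}$ basis
vectors, one division by 2, and a reason for the $x_n$ to be distinct. So the
argument carries over to any abelian group $G$ whose subgroup
$2G=\{2g:g\in G\}$ is large enough.

\begin{theorem}
Let $k$ be a positive integer and let $G$ be an abelian group with
$|2G|\geqslant\beth_{2k}$. Then for every $k$-colouring of $G$, some infinite
$X\subset G$ has $X+X$ monochromatic.
\end{theorem}

\begin{proof}
For $r=1,\ldots,k$ in turn, let $H_r$ be the subgroup generated by
$B_1,\ldots,B_{r-1}$, and choose $B_r\subset 2G$ to consist of $\beth_{2r}$
elements from distinct cosets of $H_r$. This is possible since
$|H_r|\leqslant\beth_{2r-2}$. Now follow the proofs of Lemma~\ref{sequence} and
Theorem~\ref{main}, with generated subgroups in place of spans, and with $(*)$
applied to any element written as $e^r_i+e^r_j$ plus a member of the subgroup
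generated by the other stretches. As $v(S)\in 2G$, we may fix $g$ with $2g=v(S)$
and use it in place of $\frac12v(S)$. Finally, for $m\ne n$ the difference
$x_m-x_n$ is congruent to $e^b_{t(m,b)}-e^b_{t(n,b)}$ modulo $H_b$, and so is
non-zero.
\end{proof}

It would not be enough to assume that $G$ itself is large. If $2G=\{0\}$ and
$|X|\geqslant2$ then $X+X$ contains both $0$ and a non-zero element, and we may
give $0$ a colour of its own.

Leader and Russell also extend their main theorem to uncountable sets $X$, in
larger spaces, and to longer sums such as $X+X+X$. We do not reprove those
extensions here, and refer to \cite{lr} for them.

\end{document}
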